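\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Sk}{{\mathcal S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix} #1 & #2\\ #3 & #4\end{smallmatrix}\right]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Expanding matrices with disk-like tiles]{Disk-like self-affine tiles \\ and the trace of the expanding matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the expanding integer $2\times 2$ matrices $A$ for which some complete set of residues modulo $A$ generates a self-affine tile homeomorphic to a closed disk. The condition is $2|\tr A|\le \det A+4$ if the determinant is positive, and $2|\tr A|\le |\det A|-2$ if it is negative. This settles a question of Gr\"ochenig and Haas. We also prove that under the same condition the disk can be chosen to tile the plane by $\Z^2$, and hence to generate a Haar basis, except for an explicit family of Jordan blocks, for which this is impossible.
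\end{abstract}


\maketitle

\section{Introduction}

Throughout the paper $A$ is an integer $2\times 2$ matrix which is {\em expanding}, that is, both of its eigenvalues have modulus greater than one. We write $q=|\det A|$. A {\em digit set} is a complete set $\D\subset\Z^2$ of representatives of $\Z^2/A\Z^2$. It determines the self-affine tile
\begin{equation}\label{eq-tile}
T=T(A,\D)=\Bigl\{\sum_{n=1}^\infty A^{-n}w_n:\ w_n\in\D\Bigr\},\qquad AT=T+\D .
\end{equation}
This compact set has nonempty interior, and its integer translates cover the plane \cite{B}. If they overlap in sets of zero area, or equivalently, if $T$ has area one, then $T$ is called a {\em $\Z^2$-tile}. These are the tiles whose indicator functions generate Haar bases \cite{GM}. The tile is {\em disk-like} if it is homeomorphic to a closed disk. Both properties are unaffected by a translation of $\D$ or a change of basis in $\Z^2$. Conjugacy of matrices will always be over $GL_2(\Z)$.

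Gr\"ochenig and Haas \cite{GH} asked whether every $A$ has a digit set for which $T$ is connected, or even disk-like; see \cite{K}. For connectedness the answer is positive, as shown by Kirat and Lau \cite{KL1}. We are concerned with the second half of the question.

For a given digit set, disk-likeness is governed by the set of {\em neighbors}
$$
\Sk=\{s\in\Z^2\setminus\{0\}:\ T\cap(T+s)\ne\emptyset\}.
$$
By (\ref{eq-tile}), these are the nonzero integer values of the power series $\sum_{n\ge1}A^{-n}\delta_n$ with coefficients $\delta_n\in\D-\D$. For a symmetric set $E\subset\Z^2$, we say that $\D$ is {\em $E$-connected} if any two digits can be joined within $\D$ by steps from $E$. The following is due to Bandt and Gelbrich, and to Bandt and Wang.

\begin{prop}[\cite{BG,BW}]\label{prop-BW}
Let $T$ be a $\Z^2$-tile.

{\bf (a)} If $T$ is disk-like, then there is a basis $u,v$ of $\Z^2$ such that
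$$
\Sk=\{\pm u,\pm v,\pm(u+v)\}\qquad\mbox{or}\qquad \Sk=\{\pm u,\pm v,\pm(u+v),\pm(u-v)\}.
$$

{\bf (b)} If $\Sk$ has at most six elements, then $T$ is disk-like if and only if $\D$ is $\Sk$-connected. If $\Sk$ is the eight-point set in {\rm (a)}, then $T$ is disk-like if and only if $\D$ is $\{\pm u,\pm v\}$-connected.
\end{prop}

Call $A$ {\em irreducible} if its characteristic polynomial is irreducible over the rationals. Otherwise its eigenvalues are integers. We will use a theorem of Lagarias and Wang (see also \cite{GH} for the plane).

\begin{prop}[\cite{LW}]\label{prop-LW}
If $A$ is irreducible and $0\in\D$, then $T$ tiles the plane by the smallest lattice $\Lambda$ such that $\D\subset\Lambda$ and $A\Lambda\subset\Lambda$.
\end{prop}

This lattice is the same for $A$ and $-A$. So is the set $\Sk$, because $\D-\D$ is symmetric. Thus the two propositions have the following consequence.

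\begin{cor}\label{cor-sign}
If $A$ is irreducible and $T(A,\D)$ is a disk-like $\Z^2$-tile, then so is $T(-A,\D)$.
\end{cor}

Most of the earlier work on the question treats digit sets of a prescribed shape. The closest result is that of Leung and Lau on consecutive collinear digits.

\begin{prop}[\cite{LL}]\label{prop-LL}
Let $v,Av$ be a basis of $\Z^2$ and $\D=\{0,v,\ldots,(q-1)v\}$. Then $T$ is disk-like if and only if $2|\tr A|\le|\det A+2|$.
\end{prop}

The collinear tiles outside this range were described by Akiyama, Loridant and Thuswaldner \cite{ALT} for $\det A>0$. Kirat \cite{K} characterized disk-likeness for a family of noncollinear digit sets, and Deng and Lau \cite{DL} did so for triangular matrices with rectangular digit sets. Bandt and Gelbrich \cite{BG} listed the disk-like lattice tiles for the smallest values of $q$, and in that range our results overlap with their lists. Here we allow all matrices and all digit sets.

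\section{Statement of results}

The obstruction to disk-likeness comes from fixed points. The $q$ contractions $z\mapsto A^{-1}(z+w)$, $w\in\D$, have $q$ distinct fixed points in $T$. Modulo $\Z^2$ these fall into at most $|\det(A-I)|$ classes, and a disk cannot have many points in one class very often.

\begin{prop}\label{prop-fix}
Let $T(A,\D)$ be a disk-like $\Z^2$-tile.

{\bf (a)} We have $q\le 2|\det(A-I)|+2$.

{\bf (b)} If $\det A<0$, then $q\le 2|\det(A-I)|$.
\end{prop}

Our first theorem says that these inequalities, written for $A$ and for $-A$, are the only restrictions.

\begin{theorem}\label{th-main}
The matrix $A$ has a digit set $\D$ such that $T(A,\D)$ is disk-like if and only if
\begin{equation}\label{eq-main}
2|\tr A|\le\begin{cases} q+4 & \mbox{in the case } \det A>0,\\ q-2 & \mbox{in the case } \det A<0.\end{cases}
\end{equation}
\end{theorem}

A matrix with $\det A\ge 2$ is expanding when $|\tr A|\le q$, and one with $\det A\le -2$ when $|\tr A|\le q-2$. So for large $q$ about half of the possible traces violate (\ref{eq-main}). The table shows all the violations with $q\le 8$.

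\medskip

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|}\hline
$\det A$ & $-8$ & $-7$ & $-6$ & $-5$ & $-4$ & $-3$ & $5$ & $6$ & $7$ & $8$\\ \hline
$|\tr A|$ & $4,5,6$ & $3,4,5$ & $3,4$ & $2,3$ & $2$ & $1$ & $5$ & $6$ & $6,7$ & $7,8$\\ \hline
\end{tabular}
\end{center}

\medskip

\noindent{\bf Remarks.} 1. For $\det A>0$, condition (\ref{eq-main}) means that the eigenvalues are either non-real, or both at least $2$ in modulus. For $\det A<0$, the smaller modulus $\lambda$ of an eigenvalue satisfies $\lambda(\lambda+|\tr A|)=q$. It follows that the eigenvalues of a matrix with a disk-like tile always have modulus at least $\sqrt2$. This value is attained for $q=2$.

2. If $\det A>0$ and $2|\tr A|$ is $q+3$ or $q+4$, then disk-like tiles exist, although consecutive collinear digits do not produce them.

3. One can also form $T$ from a $q$-point set which is not a complete set of residues. Our proof of necessity applies whenever this set is a complete set of residues in some $A$-invariant lattice. For $q=3$ this covers, up to translation, all subsets of $\Z^2$ giving a tile of positive area \cite{KL2}. We make no claim about other sets.

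\medskip

Condition (\ref{eq-main}) involves only the characteristic polynomial. The existence of a disk-like $\Z^2$-tile could in principle depend on the conjugacy class of $A$, and Proposition~\ref{prop-LL} covers just one class for each polynomial. The second theorem shows that the class matters only for Jordan blocks.

\begin{theorem}\label{th-haar}
Suppose that $A$ satisfies (\ref{eq-main}). Then $A$ has a digit set $\D$ such that $T(A,\D)$ is a disk-like $\Z^2$-tile if and only if $A$ is not conjugate to a matrix
\begin{equation}\label{eq-jordan}
\left[\begin{array}{cc} a & b\\ 0 & a\end{array}\right]\qquad\mbox{with}\qquad |b|\ge |a|(|a|-1).
\end{equation}
\end{theorem}

All the digit sets in the proof are explicit. Nine small matrices escape the general constructions and are treated in the Appendix.

\section{Proofs}

\noindent{\em Proof of Proposition~\ref{prop-fix}.}
The lattice $L=(A-I)^{-1}\Z^2$ contains $\Z^2$ with index $N=|\det(A-I)|$. The $q$ points
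$$
p_w=(A-I)^{-1}w=\sum_{n=1}^\infty A^{-n}w,\qquad w\in\D,
$$
are distinct and belong to $T\cap L$. Fix $o\in\inte T\setminus L$. Since $T$ is a closed disk, we can join $o$ to the points $p_w$ by arcs $\gamma_w$ which meet only at $o$ and satisfy $\gamma_w\setminus\{p_w\}\subset\inte T\setminus L$. The interior of $T$ misses all the other tiles $T+k$, $k\in\Z^2$. Hence the arcs $\gamma_w+k$ are the edges of a plane graph. This graph is bipartite, with parts $o+\Z^2$ and $L$, and it has no multiple edges. Per unit area it has $N+1$ vertices and $q$ edges.

\smallskip

(a) By Euler's formula, a finite simple bipartite planar graph has at most twice as many edges as vertices. Applying this to the part of our graph in a large square, we get $q\le 2(N+1)$.

\smallskip

(b) It is enough to show that every $p\in L$ has degree at most two. Suppose that $p=p_{w_i}+k_i$ for three distinct digits $w_i$. Then the tiles $T_i=T+k_i$ are distinct. Choose arcs $\beta_i$ starting at $p$, with $\beta_i\setminus\{p\}\subset\inte T_i$.

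\smallskip

{\sc Claim.} {\em The cyclic order of $\beta_1,\beta_2,\beta_3$ at $p$ does not depend on this choice.}

\smallskip

We may change the arcs one at a time, say $\beta_1$. The arc $\beta_2\cup\beta_3$ cuts a suitable disk neighborhood of $p$ into two halves. As $T_1$ is a closed disk, $p$ has arbitrarily small neighborhoods whose intersection with $\inte T_1$ is connected. Such an intersection misses $\beta_2\cup\beta_3$, so it lies in one half. Every admissible $\beta_1$ leaves $p$ through that half, which proves the claim.

\smallskip

The map $\Phi(z)=p+A^{-1}(z-p)$ fixes $p$, and $\Phi(T_i)=k_i+A^{-1}(T+w_i)\subset T_i$. So the arcs $\Phi(\beta_i)$ have the same cyclic order as the $\beta_i$. This is impossible, because $\Phi$ reverses orientation. \qed

\medskip

\noindent{\em Proof of Theorem~\ref{th-main}.}
We begin with necessity. If the eigenvalues are integers, then their moduli $\lambda\le\mu$ are at least $2$, and (\ref{eq-main}) holds automatically. Indeed, its right-hand side exceeds the left by $(\lambda-2)(\mu-2)$ if $\det A>0$, and by $(\lambda-2)(\mu+2)+2$ if $\det A<0$.

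Let $A$ be irreducible, $T$ disk-like, and $0\in\D$. Let $\Lambda$ be the lattice from Proposition~\ref{prop-LW}. The digits are distinct modulo $A\Lambda$. In a basis of $\Lambda$, therefore, $T$ is a $\Z^2$-tile for an integer matrix with the same characteristic polynomial. By Corollary~\ref{cor-sign}, Proposition~\ref{prop-fix} holds for both $A$ and $-A$. The characteristic polynomial has constant sign on $[-1,1]$, so
$$
\min|\det(A\pm I)|=\begin{cases} q+1-|\tr A| & \mbox{if } \det A>0,\\ q-1-|\tr A| & \mbox{if } \det A<0,\end{cases}
$$
and we obtain (\ref{eq-main}).

Sufficiency follows from Theorem~\ref{th-haar}, proved below, except for the matrices (\ref{eq-jordan}). These are covered by the next lemma with $\nu$ large. Up to a rescaling of one axis, its tiles are those of Deng and Lau \cite{DL}; we include the short argument. \qed

\begin{lemma}\label{lem-tri}
Let $A=\mat ab0d$ with $|a|\ge2$ and $d\ge 2$. Let $\nu\ge1$ be an integer coprime to $a$ such that $|b|<\nu|a(a-1)|$. Then
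$$
\D=\{(\nu i,j):\ 0\le i<|a|,\ 0\le j<d\}
$$
is a digit set, and the tiles $T(\pm A,\D)$ are disk-like and have area $\nu$.
\end{lemma}

\noindent{\em Proof.} If two elements of $\D$ are congruent modulo $A\Z^2$, then they have the same $j$, and then the same $i$. So $\D$ is a digit set. It is centrally symmetric, hence $T(-A,\D)$ is a translate of $T=T(A,\D)$.

Denote the standard basis by $e_1,e_2$. We have $T=J+\Gamma$, where $J$ is a horizontal segment of length $\nu$ and $\Gamma=\{\sum_{n\ge1} j_nA^{-n}e_2:\ 0\le j_n<d\}$. The points of $\Gamma$ at height $y\in[0,1]$ come from the base $d$ expansions of $y$ and depend continuously on the expansion. If $y$ has two expansions, which first differ in place $k$, then the two points differ by
$$
A^{-k}\bigl(e_2-(d-1)(A-I)^{-1}e_2\bigr)=\frac{b}{a^k(a-1)}\,e_1 .
$$
Filling in these jumps by segments turns $\Gamma$ into an arc $\Gamma^*$, whose horizontal sections are points or segments shorter than $\nu$. So $T=J+\Gamma^*$ is the closed Jordan region bounded by two disjoint translates of $\Gamma^*$ and two horizontal segments. Its area is $\nu$. \qed

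\medskip

\noindent{\em Proof of Theorem~\ref{th-haar}.}
We use the neighbor graph, a standard tool going back to the contact matrix of \cite{GH}. Define $\pi:\Z^2\to\Z^2$ by $p\in A\pi(p)+\D$. Write $s\to s'$, and call $s'$ a {\em successor} of $s$, if $s-As'\in\D-\D$. Equivalently, $s'=\pi(p+s)-\pi(p)$ for some $p$. Working backwards from the last term, we can realize any {\em chain} $s_0\to s_1\to\cdots\to s_n$ as $s_j=\pi^j(p')-\pi^j(p)$ for two points $p,p'$.

Since $A(T-T)=(T-T)+(\D-\D)$, we have for $s'\ne 0$:
\begin{equation}\label{eq-succ}
s'\in\Sk\ \Longleftrightarrow\ s\to s'\ \mbox{ for some } s\in\Sk .
\end{equation}
Also, $s\to s$ with $s\ne0$ implies $s\in\Sk$, because then $s=\sum_{n\ge1}A^{-n}\delta$ for some $\delta\in\D-\D$.

\smallskip

{\em Integer eigenvalues.} In this case $A$ or $-A$ is conjugate to $\mat ab0d$ with $|a|\ge d\ge2$. If $a\ne d$, a further conjugation gives $|b|\le|a-d|/2<|a(a-1)|$. So Lemma~\ref{lem-tri} applies with $\nu=1$, unless $A$ is conjugate to (\ref{eq-jordan}).

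\smallskip

{\sc Claim.} {\em The matrices (\ref{eq-jordan}) have no disk-like $\Z^2$-tile.}

\smallskip

Suppose that $\D$ gives such a tile. We will only use the conclusions of Proposition~\ref{prop-BW} about $\Sk$ and $\D$. These sets are the same for $-A$, so we may assume that $a\ge2$. After a reflection, $b\ge a(a-1)$.

Let $K$ be the convex hull of $\Sk$, and let $|\cdot|_K$ be the norm with unit ball $K$. As $w$ runs over $\D$, so does $w+s-A\pi(w+s)$. Therefore
\begin{equation}\label{eq-mean}
A^{-1}s=\frac1q\sum_{w\in\D}\pi(w+s).
\end{equation}
The terms of this sum are the successors of $s$. By (\ref{eq-succ}), $A^{-1}s\in K$ for every $s\in\Sk$.

Let $r$ be the largest ordinate of a neighbor, and let $s$ be the leftmost neighbor with this ordinate. We have $A^{-1}s=s/a-(br/a^2)e_1$, whence
$$
r\,|e_1|_K\le\frac{a^2}{b}\Bigl(1+\frac1a\Bigr)\le\frac{a+1}{a-1}\le3 .
$$
Let $u_2,v_2$ be the ordinates of the vectors $u,v$ in Proposition~\ref{prop-BW}(a), so that $e_1=\pm(v_2u-u_2v)$. With six neighbors, $|e_1|_K=r$, and hence $r=1$. With eight neighbors, $|e_1|_K=\max(|u_2|,|v_2|)$ and $r=|u_2|+|v_2|$. Hence either $r=1$, or we can take $u_2=v_2=1$. The latter would give $s=u+v$ and $|A^{-1}s|_K=1/a+2b/a^2>1$. Thus $r=1$ in all cases.

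A horizontal shear commutes with $A$, so we may assume that $s=e_2$. Then $\Sk$ consists of $\pm e_1,\pm e_2,\pm(e_1+e_2)$ and possibly $\pm(2e_1+e_2)$. In either case $\D$ is connected by steps from the first three pairs. The functional $\ell(x,y)=y-x$ satisfies $|\ell|\le1$ on $\Sk$, whereas $\ell(A^{-1}e_2)=1/a+b/a^2\ge1$. By (\ref{eq-mean}), $b=a(a-1)$, and $\ell=1$ at every successor of $e_2$. Consequently,
$$
\ell(\pi(x,y))=y-\eta(x)
$$
for some $\eta:\Z\to\Z$. The set $\D$ lies on the graph of $\eta$. Being connected, it occupies $a^2$ consecutive columns, and after a translation these are $1\le x\le a^2$.

Since $e_1$ and $e_1+e_2$ are neighbors, $\eta(x+1)-\eta(x)\in\{0,1\}$. Since $Ae_1=ae_1$, we have $\eta(x+a)=\eta(x)+1$. So $\eta(i+1)=\eta(i)+1$ for some $0\le i\le a-1$. Put $p=(i+1,\eta(i))$ and $p'=(i,\eta(i)+1)$. The set $\D-Ae_2$ consists of the points with $\ell\circ\pi=-1$ and $1-b\le x\le a$, so it contains $p$. The set $\D-Ae_1$ consists of the points with $\ell\circ\pi=1$ and $1-a\le x\le b$, so it contains $p'$. Hence
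$$
\pi(p')-\pi(p)=e_2-e_1=p'-p ,
$$
and $e_2-e_1\in\Sk$. But $\ell(e_2-e_1)=2$. This contradiction proves the claim.

\smallskip

{\em Irreducible matrices.} Let $\|\cdot\|$ be the maximum norm. Digit sets, the map $\pi$ and successors make sense for any nonsingular integer matrix, and the next definition is understood in this generality.

\begin{defi}\label{def-good}
A digit set is {\em good} if

(G1) it is $\{\pm e_1,\pm e_2\}$-connected and does not lie on a line;

(G2) $\|s\|=1$ and $s\to s'$ imply $\|s'\|\le1$;

(G3) the chains consisting of vectors of norm $2$ have bounded length.
\end{defi}

\begin{lemma}\label{lem-crit}
Let $A$ be irreducible. If $\D$ satisfies {\rm (G1)} and all neighbors have norm $1$, then $T$ is a disk-like $\Z^2$-tile. This is the case whenever $\D$ is good.
\end{lemma}

\noindent{\em Proof.} By (G1), $e_1,e_2\in\D-\D$, so $T$ is a $\Z^2$-tile by Proposition~\ref{prop-LW}. By Lebesgue's covering theorem, some three tiles have a common point. Three lattice points at mutual distance $1$ are corners of a unit square, so $e_1,e_2\in\Sk$. Now either $\Sk$ has at most six elements, or it consists of all eight vectors of norm $1$. In both cases $T$ is disk-like by Proposition~\ref{prop-BW}(b).

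Let $\D$ be good. By (G2), $\pi$ does not increase distances. By (G3), some iterate $\pi^n$ sends any two points at distance $2$ to points at distance at most $1$. So it strictly decreases all distances greater than $1$. By (\ref{eq-succ}), a neighbor of maximal norm is the end of a chain of $n$ steps in $\Sk$. Hence its norm is $1$. \qed

\medskip

We now construct good digit sets. In the next four lemmas $M=\mat abcd$ is a nonsingular integer matrix, and $R=\mat100{-1}$. A {\em cell} is an integer translate of $Q=[0,1]^2$, and a {\em path} runs along the edges of cells. The first lemma uses the familiar description of a tile by its boundary word; compare Dekking \cite{De} and Beauquier and Nivat \cite{BN}.

\begin{lemma}\label{lem-square}
Suppose that neither column of $M$ is $\pm e_1$ or $\pm e_2$. Let $U$ and $V$ be paths from $0$ to $Me_1$ and $Me_2$ respectively, and put $U'=U+Me_2$, $V'=V+Me_1$. Assume that these four paths form a simple closed curve, bounding a polygon $P$, and that

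{\bf (a)} no cell meets both $V$ and $V'$;

{\bf (b)} a cell of $P$ with a horizontal edge on one of the paths $U,U'$ has no horizontal edge on the other one, and contains neither of its endpoints.

\noindent Then $M$ and $RM$ have good digit sets.
\end{lemma}

\noindent{\em Proof.} The paths $RU$ and $RV$ satisfy the same assumptions for $RM$, so it is enough to consider $M$. Choose a homeomorphism $\psi:Q\to P$ which takes the bottom, top, left and right sides to $U,U',V,V'$, compatibly with the translations. Extend it to the plane by $\psi(z+k)=\psi(z)+Mk$, $k\in\Z^2$. All cells are mapped with the same orientation, so $\psi$ is a local homeomorphism outside $\Z^2$. It induces a branched covering $\R^2/\Z^2\to\R^2/M\Z^2$ which is an isomorphism on fundamental groups, and hence has degree $\pm 1$. Thus $\psi$ is a homeomorphism of the plane.

It follows that $\D=\{w\in\Z^2:\ Q+w\subset P\}$ is a digit set, and that $P$ meets $P+Mk$ only when $\|k\|\le1$. This gives (G2). Four translates of $P$ meet at each endpoint of our paths, so these endpoints are convex corners of $P$. If $P$ were a single row or column of cells, then a column of $M$ would be $\pm e_1$ or $\pm e_2$. Since $P$ is a Jordan region, (G1) follows.

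Suppose that five vectors of norm $2$ form a chain, realized by the points $p_j=\pi^j(p)$ and $p_j'=\pi^j(p')$, $0\le j\le4$. Take a lattice point $z_0$ at distance $1$ from both $p$ and $p'$, and put $z_j=\pi^j(z_0)$. By (G2), the sets
$$
F_j=Q\cap(Q+p_j-z_j),\qquad F_j'=Q\cap(Q+p_j'-z_j)
$$
are sides or vertices of $Q$. They are disjoint, since $\|p_j-p_j'\|=2$. For the digit $w=z_j-Mz_{j+1}$ we have
\begin{equation}\label{eq-faces}
F_j+w\subset\psi(F_{j+1}),\qquad F_j'+w\subset\psi(F_{j+1}').
\end{equation}
So the dimensions of $F_j$ and $F_j'$ are nondecreasing in $j$. For some $j\in\{1,2,3\}$ neither of them changes from $j$ to $j+1$.

By (a) and (\ref{eq-faces}), for $i\ge1$ the sets $F_i$ and $F_i'$ do not lie on opposite vertical sides of $Q$. So they are the two horizontal sides, or a horizontal side and an endpoint of the other one, or the two ends of a vertical side. The same alternative holds for $i=j$ and $i=j+1$. In the first two cases (\ref{eq-faces}) contradicts (b), and in the third it gives $Me_2=\pm e_2$. This proves (G3). \qed

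\begin{lemma}\label{lem-pos}
Let $b,c\ge1$, $a,d\ge3$, $(a-2)(d-2)\ge bc$ and $a-d\ge|b-c|$. Then $M$ has a good digit set.
\end{lemma}

\noindent{\em Proof.} If $a-2<b$, then $d-2>c$ and $a-d<b-c$. So $a-2\ge b$, and in the same way $a-2\ge c$. Put
$$
m_1=a-2+c,\quad m_2=b+d-2,\quad \rho_1=c/m_1,\quad \rho_2=(d-2)/m_2 .
$$
The assumptions give $m_1\ge m_2$, $\rho_1\le\frac12$ and $\rho_1\le\rho_2$. In particular, $\rho_1m_2\le d-2$.

A broken line with lattice vertices which goes up and to the right is described by its ordinate $y(n)$, as a function of $n=x+y$. We round it to a path by replacing $y(n)$ with $\lfloor y(n)\rfloor$ for integer $n$. Let $U$ and $V$ be obtained in this way from the broken lines with vertices
$$
0,\ e_1,\ Me_1-e_1,\ Me_1\qquad\mbox{and}\qquad 0,\ e_2,\ Me_2-e_2,\ Me_2 .
$$
Let $y^-$ and $y^+$ be the functions on $[0,N]$, $N=m_1+m_2+4$, which describe $U\cup V'$ and $V\cup U'$ before rounding. Then
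\begin{align*}
y^-(n)&=\rho_1(n-1), && 1\le n\le m_1+1,\\
y^+(n)&=1+\rho_2(n-1), && 1\le n\le m_2+1,\\
y^+(n)&=d+\rho_1(n-m_2-3), && m_2+3\le n\le N-1 .
\end{align*}
The first formula is an upper bound at $n=m_1+2$, and the third is a lower bound at $n=m_2+2$. So $y^+-y^-\ge1$ for $1\le n\le m_2+1$, and
$$
y^+(n)-y^-(n)\ge d-\rho_1m_2-2\rho_1\ge1\qquad\mbox{for } m_2+2\le n\le N/2 .
$$
This difference is symmetric about $N/2$. Hence the rounded paths meet only for $n=0$ and $n=N$, and they bound a polygon $P$.

Condition (a) of Lemma~\ref{lem-square} holds, since $x\le b$ on $V$ and $x\ge a\ge b+2$ on $V'$. The path $U$ begins and ends with horizontal steps, and its endpoints are convex corners of $P$. So a cell violating (b) has its bottom edge on $U$ and its top edge on $U'$. Let $n$ be the sum of the coordinates of its lower left corner. Then $m_2+1\le n\le m_1+1$ and $\lfloor y^+(n+2)\rfloor=\lfloor y^-(n)\rfloor+1$. This contradicts $y^+(n+2)-y^-(n)=d-\rho_1m_2\ge2$. \qed

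\begin{lemma}\label{lem-steps}
Let $b,c\ge2$ and $a\ge|d|$. Then $M$ and $RM$ have good digit sets in each of the following cases:

{\rm (i)} $d\le-2$;

{\rm (ii)} $d\in\{-1,0\}$, $a<b$, and $(a,c,d)\ne(1,2,-1)$;

{\rm (iii)} $1\le d\le c-2$, $a<b$, and either $a\le b-2$ or $c\ge2d+2$.
\end{lemma}

\noindent{\em Proof.} Write $X$ and $Y$ for the steps $e_1$ and $e_2$. We apply Lemma~\ref{lem-square} to
$$
U=Y^iX^aY^{c-i},\qquad V=X^{b-1}Y^dX,\qquad\mbox{where } i=c-1-\max(d,0)\ge1 .
$$
The distance between $V$ and $V'$ is at least $c-|d|$. If $d\le0$, it is also at least $\min(a,c)$, because every difference of two points of $V$ has a nonnegative coordinate. In each case one of these bounds is at least $2$, which gives (a). In case (i) the distance between $U$ and $U'$ is similarly at least $\min(b,|d|)\ge2$. In the other cases $x\le a$ on $U$ and $x\ge b>a$ on $U'$. So $U\cap U'=\emptyset$, and (b) holds.

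It remains to see that consecutive paths meet only at their common endpoint. For $U,V'$ and for $V,U'$ this is clear from the abscissas, since $V$ begins and ends with $X$. For $U,V$ it is clear if $d\le0$. In case (iii), either $a\le b-2$, and the part of $V$ with $x\le a$ lies on the $x$-axis, or $i>d$, and the part of $U$ with $y\le d$ lies on the $y$-axis. Finally, the horizontal part of $U'$ is at height $c-1+\min(d,0)$, strictly below $V'$. So $U'$ can meet $V'$ only on the line $x=a+b$, that is, at the endpoint. \qed

\begin{lemma}\label{lem-neg}
Let $b,c\ge2$, $a\ge\max(2,b-1)$, $-1\le d\le\min(b,c)-2$, and
$$
\Delta:=(a+2)(d+2)-bc\le2 .
$$
Then $M$ and $RM$ have good digit sets.
\end{lemma}

\noindent{\em Proof.} Put $m=a-b+2\ge1$ and $n=c-d-2\ge0$, so that $\Delta=m(d+2)-bn$.

\smallskip

{\sc Claim.} {\em There is a sequence $(\tau_i)_{i\in\Z}$ with $\tau_0=0$ and $\tau_{i+1}-\tau_i\in\{0,1\}$ such that}
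\begin{align}
\tau_{i+m}-\tau_i&\le n && \mbox{for all } i, \label{t1}\\
\tau_{i+b}-\tau_i&=d+2 && \mbox{for } 1\le i\le m-2, \label{t2}\\
\tau_{i+b-1}-\tau_i&\ge d+1 && \mbox{for } 1\le i\le m-1, \label{t3}\\
\tau_{b-1}&\in\{d,d+1\}. \label{t4}
\end{align}

If $\Delta\le0$, take $\tau_i=\lfloor\theta i\rfloor$ with $\theta=(d+2)/b$. All the properties follow from $0<\theta\le1$ and $\theta m\le n$.

If $\Delta\ge1$, put $\theta=n/m$. Then $\theta b=d+2-\Delta/m$, so $0\le\theta<1$. Let $\chi$ be the indicator function of $m\Z$. For $\Delta=1$ we again take $\tau_i=\lfloor\theta i\rfloor$. Here $m$ and $n$ are coprime, so $\tau_{i+b}-\tau_i=d+2-\chi(i)$, which implies (\ref{t2})--(\ref{t4}). The same sequence works for $\Delta=2$ and $m\le2$. Indeed, if $m=1$, then $\theta=d=0$, and if $m=2$, then $\tau_1=0$ and $\tau_b=d+1$.

Let $\Delta=2$ and $m\ge3$. It suffices to arrange that
\begin{equation}\label{t5}
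\tau_{i+m}-\tau_i=n,\qquad \tau_{i+b}-\tau_i=d+2-\chi(i)-\chi(i+1).
\end{equation}
Then (\ref{t1}) and (\ref{t2}) are immediate, (\ref{t3}) follows from (\ref{t2}) at $i$ or $i-1$, and (\ref{t4}) follows from $\tau_b=d+1$. Note that $\gcd(b,m)$ divides $2$.

If $\gcd(b,m)=1$, choose $0<\kappa<m$ with $\kappa b\equiv-1\pmod m$. Since $nb\equiv-2\pmod m$, we have $2\kappa=n+\epsilon m$ for an integer $\epsilon$. Put
$$
\sigma_i=\lfloor\kappa i/m\rfloor,\qquad \tau_i=\sigma_i+\sigma_{i+1}-\epsilon i .
$$
The increment $\tau_{i+1}-\tau_i=\sigma_{i+2}-\sigma_i-\epsilon$ equals $\lfloor\theta\rfloor$ or $\lceil\theta\rceil$. Moreover, $\sigma_{i+m}-\sigma_i=\kappa$ and $\sigma_{i+b}-\sigma_i=(\kappa b+1)/m-\chi(i)$, which gives (\ref{t5}).

If $\gcd(b,m)=2$, then $n$ is coprime to $m/2$. Put
$$
\tau_{2j}=\lfloor2j\theta\rfloor,\qquad \tau_{2j-1}=\tau_{2j}-\lfloor2\theta\rfloor .
$$
The increments are $0$ or $1$, and $\tau_{2j+b}-\tau_{2j}=d+2-\chi(2j)$. This gives (\ref{t5}) for both parities of $i$, and the claim follows.

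\smallskip

Define integers $h_i$ by
$$
h_i=\tau_i+1\ \ (1\le i\le a),\qquad h_{a+j}=c+\tau_{j-1}\ \ (1\le j\le b),\qquad h_{i+a+b}=h_i+c+d\ \ (i\in\Z),
$$
and put $g_i=h_{i-b}+d$. Thus $g_i=\tau_{i-1}$ for $1\le i\le b$, and $g_i=\tau_{i-b}+d+1$ for $b<i\le a+b$. Both sequences are nondecreasing, because $\tau_{b-1}\le d+1$ and $\tau_a\le n+\tau_{b-2}\le c-1$. We have
\begin{equation}\label{eq-overlap}
g_{i+1}<h_i\qquad\mbox{for } 1\le i<a+b .
\end{equation}
This is obvious for $i<b$, follows from (\ref{t3}) for $b\le i\le a$, and follows from (\ref{t1}) for $i>a$. By monotonicity and periodicity, $g_i<h_i$ for all $i$. By (\ref{t2}),
\begin{equation}\label{eq-two}
h_i-g_i=2\qquad\mbox{for } b<i\le a .
\end{equation}
There are two cases, according to (\ref{t4}).

\smallskip

{\em Case 1: $\tau_{b-1}=d$.} By (\ref{eq-overlap}), the set $P=\bigcup_{i=1}^{a+b}[i-1,i]\times[g_i,h_i]$ is a polygon bounded by two staircases. We have
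$$
g_1=0,\qquad g_b=d<g_{b+1},\qquad h_a<h_{a+1}=c,\qquad h_{a+b}=c+d,
$$
where $h_a<c$ holds because $h_a+d=g_{a+b}<h_{a+b}$. So the points $0$, $Me_1$, $Me_2$ and $M(e_1+e_2)$ are convex corners of $P$. They divide the upper staircase into $U$ and $V'$, and the lower one into $V$ and $U'$. These paths are related as in Lemma~\ref{lem-square}, since $g_{b+i}=h_i+d$ and $h_{a+j}=g_j+c$.

Condition (a) holds because $y\le d$ on $V$ and $y\ge c\ge d+2$ on $V'$. A cell violating (b) would be both the top and the bottom cell of a column $i$ with $b\le i\le a+1$. But these columns have at least two cells, by (\ref{eq-two}) and the inequalities $h_b>g_{b+1}>g_b$ and $h_{a+1}>h_a>g_{a+1}$. So Lemma~\ref{lem-square} applies.

\smallskip

{\em Case 2: $\tau_{b-1}=d+1$.} Now $g_{i+1}<h_i$ holds also for $i=a+b$, and hence for all $i$. The strip
$$
\Sigma=\{(i,j)\in\Z^2:\ g_i\le j<h_i\}
$$
is invariant under translation by $M(e_1+e_2)$. The strips $\Sigma-rMe_2$, $r\in\Z$, lie one on top of another and partition $\Z^2$. So $\D=\Sigma\cap\{1\le i\le a+b\}$ is a digit set, and it is $\{\pm e_1,\pm e_2\}$-connected. If it were a single row, then $h_{i+1}-1=g_{i+1}<h_i$ for all $i$, which contradicts $c+d\ge1$. Thus (G1) holds.

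A point $p$ with $\pi(p)=(k_1,k_2)$ lies in the strip with $r=k_1-k_2$, and its abscissa is in $ak_1+bk_2+[1,a+b]$. Points at distance $1$ lie in the same strip or in adjacent ones, because $g_{i+1}<h_i$. Therefore $s\to(k_1,k_2)$ implies
$$
|k_1-k_2|\le\|s\|,\qquad |ak_1+bk_2|\le a+b-1+\|s\| .
$$
As $a,b\ge2$, this gives (G2). It also shows that a vector of norm $2$ has no successors of norm $2$ other than $\pm2e_1$ and $\pm2e_2$.

Consider a transition between two of these four vectors, realized by a pair of points. We may assume that the midpoint $(i,j)$ of the pair is in $\D$. One of the two points is then in the strip above $\Sigma$, and the other is in the strip below. Call their abscissas $x^+$ and $x^-$. For a vertical pair, $x^+=x^-=i$ and $h_i-g_i=1$. For a horizontal pair, monotonicity gives $x^+=i-1$ and $x^-=i+1$. The map $\pi$ sends the point of the upper strip to $e_1$ if $x^+>a$, and to $-e_2$ otherwise. It sends the other point to $-e_1$ if $x^-\le b$, and to $e_2$ otherwise. Ignoring signs, we find that
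\begin{align*}
2e_1\to2e_1&\quad\mbox{requires}\quad a+2\le i\le b-1;\\
2e_2\to2e_2&\quad\mbox{requires}\quad b<i\le a\ \mbox{ and }\ h_i-g_i=1;\\
2e_2\to2e_1&\quad\mbox{requires}\quad a<i\le b\ \mbox{ and }\ h_i-g_i=1;\\
2e_1\to2e_2&\quad\mbox{requires}\quad b\le i\le a+1\ \mbox{ and }\ (i\pm1,j)\notin\Sigma .
\end{align*}
The first is impossible because $a\ge b-1$, and the second because of (\ref{eq-two}). If the third occurs, then $a=b-1$ and column $b$ of $\Sigma$ is a single point. Both horizontal neighbors of that point are in $\Sigma$, so the fourth does not occur. This proves (G3).

Finally, $s\to s'$ holds for $(RM,R\D)$ exactly when $Rs\to s'$ holds for $(M,\D)$. Our argument did not distinguish $s$ from $Rs$, so $R\D$ is good for $RM$. \qed

\medskip

We can now finish the proof of the theorem. Let $A=\mat abcd$ be irreducible and satisfy (\ref{eq-main}). By Corollary~\ref{cor-sign} we may assume that $t=\tr A\ge0$, and by Lemma~\ref{lem-crit} it suffices to find a good digit set. Every conjugate of $A$ has $bc\ne0$. By conjugation we can replace $(a,b,c,d)$ with $(d,c,b,a)$, with $(a,-b,-c,d)$, or with
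\begin{equation}\label{eq-shear}
\bigl(a+jb,\ b,\ c-j(a-d)-j^2b,\ d-jb\bigr),\qquad j\in\Z .
\end{equation}
As in the reduction of binary quadratic forms, a conjugate with $|a-d|$ minimal satisfies $|a-d|\le\min(|b|,|c|)$. For this conjugate, $bc$ has the sign of the discriminant $(a-d)^2+4bc$. If the eigenvalues are non-real, we may therefore assume that
\begin{equation}\label{eq-ell}
b>0>c,\qquad 0\le a-d\le\min(b,|c|).
\end{equation}
If they are real, we choose among the finitely many conjugates with $b,c>0$ one with $a-d$ maximal. Then
\begin{equation}\label{eq-hyp}
b,c>0,\qquad a-d\ge|b-c| ,
\end{equation}
since otherwise (\ref{eq-shear}) with $j=1$, or its transpose, would increase $a-d$. In both situations $a\ge|d|$. If $a=|d|$, we can also arrange that $b\le|c|$, by interchanging the coordinates and, when $t=0$, passing to $-A$.

Suppose that the eigenvalues are real and $\det A>0$. Then $ad>bc\ge1$, and (\ref{eq-main}) reads $(a-2)(d-2)\ge bc$. So $a,d\ge3$, and Lemma~\ref{lem-pos} applies. From now on we exclude this case.

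If $b=1$ or $|c|=1$, then $v,Av$ is a basis of $\Z^2$ for $v=e_2$ or $v=e_1$. Propositions~\ref{prop-LW} and \ref{prop-LL} give a disk-like $\Z^2$-tile, unless the eigenvalues are non-real and $2t\ge q+3$. In that event $t^2<4q\le8t-12$, so $(t,q)$ is $(3,3)$, $(4,5)$ or $(5,7)$. By (\ref{eq-ell}), $A$ is one of
\begin{equation}\label{eq-ex1}
\mat21{-1}1,\qquad \mat21{-1}2,\qquad \mat31{-1}2 .
\end{equation}

It remains to consider $b,|c|\ge2$. Put $M=A$ if $\det A<0$, and $M=RA$ if the eigenvalues are non-real. Let $a,b,c,d$ now denote the entries of $M$. Then $b,c\ge2$ and $a\ge|d|$, with $b\le c$ in the case of equality. If $d\le-2$, we use Lemma~\ref{lem-steps}(i). So let $d\ge-1$.

\smallskip

(a) Let $\det A<0$. Condition (\ref{eq-main}) says precisely that $\Delta\le2$. If $\min(b,c)\le d+1$, then $\max(b,c)\le a+1$ by (\ref{eq-hyp}), and $\Delta\ge a+d+3\ge3$. Hence $d\le\min(b,c)-2$. If $a\ge\max(2,b-1)$, we use Lemma~\ref{lem-neg}. Otherwise $a<b$, and even $a\le b-2$ when $d\ge1$, since then $b\ge3$. So Lemma~\ref{lem-steps} applies, unless
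\begin{equation}\label{eq-ex2}
A=\mat122{-1}.
\end{equation}

(b) Let the eigenvalues be non-real. By (\ref{eq-ell}), $a+d\le\mu:=\min(b,c)$. Suppose first that $a\ge2$, so that $d\le\mu-2$. If $a\le b-2$, we use Lemma~\ref{lem-steps}. If $a\ge b-1$, then $d\le1$ and
$$
\Delta\le(\mu-d+2)(d+2)-bc .
$$
For $d=-1,0,1$ this bound is $\mu+3-bc$, $2\mu+4-bc$ and $3\mu+3-bc$ respectively, and in the last case $\mu\ge3$. So Lemma~\ref{lem-neg} applies, unless $(a,b,c,d)$ is $(2,2,2,0)$ or $(2,3,3,1)$. If $a\le1$, then Lemma~\ref{lem-steps} applies, unless $(a,b,c,d)$ is $(1,2,2,-1)$, $(1,2,2,1)$ or $(1,2,3,1)$. The five matrices $A=RM$ left over are
\begin{equation}\label{eq-ex3}
\mat22{-2}0,\quad \mat23{-3}{-1},\quad \mat12{-2}1,\quad \mat12{-2}{-1},\quad \mat12{-3}{-1}.
\end{equation}

Disk-like $\Z^2$-tiles for the matrices (\ref{eq-ex1}), (\ref{eq-ex2}) and (\ref{eq-ex3}) are given in the Appendix, which completes the proof. \qed

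\section{Appendix: the nine remaining matrices}

Each of these matrices is a similarity for a positive definite quadratic form $\phi$, that is, $\phi(Az)=q\phi(z)$. The forms and the digit sets are as follows. Several of the tiles are classical; for instance, the third row gives the Gosper island.

\medskip

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$A$ & $q$ & $\phi$ & $\D$ & $\alpha$ & $\beta$\\ \hline
$\mat21{-1}1$, $\mat12{-2}{-1}$ & $3$ & $x^2+xy+y^2$ & $0,\,e_1,\,e_2$ & $1$ & $3$\\ \hline
$\mat22{-2}0$ & $4$ & $x^2+xy+y^2$ & $0,\,e_1,\,e_2,\,e_1+e_2$ & $3$ & $3$\\ \hline
$\mat31{-1}2$, $\mat23{-3}{-1}$ & $7$ & $x^2+xy+y^2$ & $0,\,\pm e_1,\,\pm e_2,\,\pm(e_1-e_2)$ & $4$ & $3$\\ \hline
$\mat21{-1}2$, $\mat12{-2}1$, $\mat122{-1}$ & $5$ & $x^2+y^2$ & $0,\,\pm e_1,\,\pm e_2$ & $4$ & $4$\\ \hline
$\mat12{-3}{-1}$ & $5$ & $3x^2+2xy+2y^2$ & $0,\,\pm e_2,\,e_1,\,e_1-e_2$ & $8$ & $7$\\ \hline
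\end{tabular}
\end{center}

\medskip

Here $\alpha$ is the maximum of $\phi$ on $\D-\D$, and $\beta$ is its minimum over the lattice vectors with $\|s\|\ge2$. The minimum of $\phi$ on $A\Z^2\setminus\{0\}$ equals $q$ in the first four rows and $10$ in the last one. It always exceeds $\alpha$, so $\D$ is a digit set. Clearly $\D$ satisfies (G1).

A neighbor $s=\sum_{n\ge1}A^{-n}\delta_n$ satisfies
$$
\phi(s)\le\frac{\alpha}{(\sqrt q-1)^2},
$$
by the triangle inequality for the norm $\sqrt\phi$. The right-hand side is less than $\beta$ in every row but the second, where it equals $\beta$. Equality there would require $\delta_n=\pm(e_1+e_2)$ for all $n$, with all the vectors $A^{-n}\delta_n$ parallel. This cannot happen, since that matrix has no real eigenvector. So $\phi(s)<\beta$ in all cases, every neighbor has norm $1$, and $T$ is a disk-like $\Z^2$-tile by Lemma~\ref{lem-crit}.

\end{document}
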